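# A short proof of Hölder stability for the principal coefficient of a time-dependent hyperbolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Liu and Yamamoto stated a local Hölder estimate in $H^1$ for recovering $p(x)$ in the operator $\partial_t^2-\operatorname{div}(p(x)a(x,t)\nabla)-b\cdot\nabla-c$ from one boundary or interior measurement. We give a short proof from the first-order Carleman estimate that their theorem assumes. The main argument consists of one localization, one recursion and one application of the divergence theorem. It avoids an incorrect limit in the original proof. Two further lemmas remove a boundedness assumption that the original proof uses but the theorem does not make. An example shows that the constant must be allowed to depend on the reference coefficient and solution.

## 1. The result

### 1.1 Statement

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded $C^3$ domain. Put $I=(-T,T)$, $Q=\Omega\times I$, $\Sigma=\partial\Omega\times I$, and
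$$
\mathcal H_pw=\partial_t^2w-\operatorname{div}(pa\nabla w)-b\cdot\nabla w-cw,\qquad
Y_m=\bigcap_{k=0}^2H^{m-k}(I;H^k(\Omega)).
$$
We use the hypotheses of [1, Theorem 2.3].

- **(H1)** The matrix $a\in W^{3,\infty}(Q)$ is symmetric and uniformly positive definite. Also $b,c\in W^{2,\infty}(I;L^\infty(\Omega))$, $F\in H^2(I;L^2(\Omega))$, $u_0\in W^{3,\infty}(\Omega)$ and $u_1\in H^2(\Omega)$.
- **(H2)** The function $d\in C^2(\overline\Omega)$ is positive, $\psi=d(x)-\beta t^2$ and $\varphi=e^{\lambda\psi}$, where $\lambda>0$, $0<\beta<1$ and $\beta T^2>\max d$. Put $\Omega(\delta)=\{x\in\Omega:d(x)>\delta\}$. The subboundary $\Gamma$ and the subdomain $\omega$ satisfy $\overline{\Omega(\delta_0)}\subset\Omega\cup\Gamma$ and $\Gamma\subset\partial\omega$, where $\delta_0\ge0$.
- **(H3)** The coefficients $p,q\in W^{2,\infty}(\Omega)$ are at least $\kappa_1>0$, have the same Cauchy data on $\Gamma$, and have $H^1$ norms at most $M$.
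- **(H4)** The functions $u(p),u(q)\in Y_4$ satisfy $\mathcal H_pu(p)=\mathcal H_qu(q)=F$. Both have Cauchy data $(u_0,u_1)$ at $t=0$ and $Y_3$ norm at most $M$.
- **(H5)** The field $X=a(\cdot,0)\nabla u_0$ satisfies $|X\cdot\nabla d|\ge\kappa_2>0$.
- **(H6)** For $s\ge s_0$, and all $w\in H^2(Q)$ that vanish on $\Sigma$ and are supported in $\{\psi>\delta_0\}\subset\overline Q$,
$$
\int_Q\big(s|\nabla_{x,t}w|^2+s^3w^2\big)e^{2s\varphi}\le C_0\int_Q|\mathcal H_pw|^2e^{2s\varphi}+C_0s\int_\Sigma|\partial_\nu w|^2e^{2s\varphi}.
$$

As usual, $\Gamma$ is relatively open, and $\omega$ is regular enough that $\omega\cup\Gamma$ is a neighbourhood of $\Gamma$ in $\overline\Omega$. A Lipschitz $\omega$ suffices. Regularity of $\omega$ is also implicit in the extension step of [1].

In [1] the Carleman hypothesis is printed with neither a boundary condition nor a boundary term, so it implies the standard form (H6). It may also be read as a hypothesis only on functions with zero Cauchy data. Part (b) below covers that reading.

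With $v=u(p)-u(q)$, the size of the data is
$$
D=\begin{cases}
\sum_{k=0}^2\|v\|_{H^{4-k}(I;H^{k-1/2}(\Gamma))}+\|pa\nabla v\cdot\nu\|_{H^2(I;H^{1/2}(\Gamma))}&\text{(Type I)},\\[1mm]
\sum_{k=0}^2\|v\|_{H^{4-k}(I;H^k(\omega))}&\text{(Type II)}.
\end{cases}
$$

**Theorem 1.** *Assume (H1)–(H6) and let $\delta>\delta_0$. For both types of data,*
$$
\|p-q\|_{H^1(\Omega(\delta))}\le CD+CM^{1-\theta}D^\theta. \tag{1}
$$
*The exponent $\theta\in(0,1)$ depends only on $\lambda,d,\delta_0,\delta$. The constant $C$ depends only on the geometry, on $a,b,c,u_0,\varphi,\delta_0,\delta,\kappa_1,C_0,s_0$, on a bound for $\|p\|_{W^{1,\infty}}$, and on the reference pair $(q,u(q))$. Moreover:*

*(a) If $u(q)\in W^{2,\infty}(I;W^{2,\infty}(\Omega))$, the reference pair enters only through a bound for this norm.*

*(b) Estimate (1) remains true if (H6) is assumed only when $\partial_\nu w=0$ on $\Sigma$. For Type I, $C$ then also depends on a bound for $\|u(p)\|_{Y_4}$.*

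The list of dependences printed in [1] omits $p$ and the reference pair, although the constants in its proof depend on both. We do not claim that uniformity. Proposition 5 shows that it fails under (H1)–(H6), even for $p\equiv1$.

### 1.2 Previous work

The method is that of Bukhgeim and Klibanov [3]. For time-independent principal parts, Imanuvilov and Yamamoto [5] proved Hölder stability in $L^2$, and Bellassoued and Yamamoto [6] proved Lipschitz stability. For time-dependent principal parts, Jiang, Liu and Yamamoto [2] treated sources $f(x)R(x,t)$ using second-order Carleman estimates; see also Takase [8].

Huang, Imanuvilov and Yamamoto [7] simplified the source problem for time-independent operators by carrying remainder terms in place of cutoffs. Diao and Durdiev [9] recently treated a divergence-form source for a wave equation with memory.

The only earlier argument for (1) that I know is that of [1]. It relies on [2], and in the arXiv version, to which all my references point, it has two gaps.

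1. Step 2 treats $\partial_t^k\nabla u(q)$ and $\partial_t^k\nabla^2u(q)$, $k\le2$, as bounded. This does not follow from (H4). The argument therefore addresses only case (a).
2. Step 5 asserts that $s^2\int_I\exp\{Cs(e^{-\lambda\beta t^2}-1)\}\,dt\to0$. This quantity grows like $s^{3/2}$.

### 1.3 What is new

Section 2 is a complete proof of case (a). It makes two simplifications.

- **We localize once, before differentiating in time.** The proof in [1] localizes three time derivatives separately and estimates five source terms. Here the recursion (10) replaces those estimates and the second-order Carleman estimates imported from [2].
- **We include $s^2w^2$ in the energy.** The coefficient is then recovered by one application of the divergence theorem. This replaces the conjugated-operator computation and Lemma 3.1 of [1]. It also keeps the factor of $s$ whose loss causes the second gap.

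Section 3 closes the first gap and proves the theorem at its stated regularity. Section 4 proves (b) and gives the example.

The weighted energy argument goes back to [4] and the transport estimate to [5]. Controlling commutators by weighted second derivatives is the idea of [2], and our handling of remainders is in the spirit of [7].

The proof of Theorem 1 uses no result from these papers. It uses standard Sobolev embedding, trace and extension theorems, and the elliptic estimate
$$
\|\phi\|_{H^2(\Omega)}\le C\big(\|A\phi\|_{L^2(\Omega)}+\|\phi\|_{L^2(\Omega)}\big),\qquad \phi\in H^2\cap H_0^1. \tag{2}
$$
This holds for uniformly elliptic $A$ with Lipschitz leading coefficients and bounded lower-order coefficients [12, Theorem 8.12].

## 2. The main argument

### Notation

Write $\mathcal H=\mathcal H_p=\partial_t^2-A(t)$. Put $\delta_1=(\delta_0+\delta)/2$ and $\gamma=\max\varphi$. Define
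$$
W=\exp\big(s(\varphi-e^{\lambda\delta_1})\big),\qquad W_0=W(\cdot,0),
$$
$$
\|y\|=\|Wy\|_{L^2(Q)},\qquad\|\phi\|_t=\|W(\cdot,t)\phi\|_{L^2(\Omega)}.
$$
Let $\mu$ be a smooth function of $\psi$ that is supported in $\{\psi>\delta_0\}$ and equals $1$ where $\psi\ge\delta_1$. Put $\chi=\mu(\cdot,0)$. Then
$$
W\le e^{\gamma s}\text{ everywhere},\qquad W\le1\text{ on the supports of }1-\mu\text{ and }1-\chi. \tag{3}
$$
Since $\varphi(x,0)-\varphi(x,t)$ is comparable to $t^2$, there is $c_0>0$ such that
$$
e^{-Cst^2}W_0\le W\le e^{-c_0st^2}W_0,\qquad\text{hence}\quad\|\phi\|\le Cs^{-1/4}\|\phi\|_0\ \text{ for }\phi=\phi(x). \tag{4}
$$
Let $\nabla^{\le2}\phi$ collect the spatial derivatives of $\phi$ of order at most two. Applying (2) to $W(\cdot,t)\phi$ gives, for $s\ge1$,
$$
\|\nabla^{\le2}\phi\|_t\le C\big(\|A(t)\phi\|_t+s\|\nabla\phi\|_t+s^2\|\phi\|_t\big),\qquad\phi\in H^2\cap H^1_0. \tag{5}
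$$

We write $\alpha\preceq\alpha'$ if
$$
\alpha\le C\alpha'+Cs^C(M+e^{\gamma s}D)\qquad\text{for all }s\ge C,
$$
with $C$ as in Theorem 1. Such inequalities can be added, chained and multiplied by fixed powers of $s$. A term $o(1)\alpha$ on the right can be absorbed, since all quantities below are finite.

### Step 1. Localization

Put $f=p-q$, $g=\chi f$ and $R=a\nabla u(q)\in H^2(I;H^1(\Omega))$. Then
$$
\mathcal Hv=\operatorname{div}(fR),\qquad v(0)=v_t(0)=0,\qquad v_{tt}(0)=\operatorname{div}(fX).
$$
The set $\partial\Omega\cap\operatorname{supp}\chi$ is a compact subset of $\Gamma$. We define $z=\chi v-\tilde v$, with $\tilde v$ chosen as follows.

*Type I.* Let $\tilde v(t)$ be the harmonic extension of $\chi v(t)|_{\partial\Omega}$. Harmonic extension is bounded from $H^{k-1/2}(\partial\Omega)$ to $H^k(\Omega)$ for $k=0,1,2$. Also, $\partial_\nu v$ is a combination of the conormal and tangential derivatives of $v$, with coefficients that are Lipschitz in $x$ together with their first two time derivatives.

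*Type II.* Let $\tilde v=\sigma\chi v$, where the smooth function $\sigma(x)$ equals $1$ near $\partial\Omega\cap\operatorname{supp}\chi$ and vanishes on $\Omega\setminus\omega$. Then $z$ vanishes near $\Sigma$.

In both cases $\|\tilde v\|_{Y_4}+\|\partial_\nu z\|_{H^2(I;H^{1/2}(\partial\Omega))}\le CD$. Hence
$$
z\in Y_4,\qquad z|_\Sigma=0,\qquad\|z\|_{Y_3}+e^{\gamma s}\|\partial_\nu z\|_{H^2(I;H^{1/2}(\partial\Omega))}\preceq0. \tag{6}
$$
The map $v(t)\mapsto z(t)$ is linear and independent of $t$, so $z(0)=z_t(0)=0$. Finally,
$$
\mathcal Hz=\operatorname{div}(gR)+r,\qquad\|\partial_t^kr\|\preceq0\quad(k=0,1,2). \tag{7}
$$
Indeed, $r=[\mathcal H,\chi]v-fR\cdot\nabla\chi-\mathcal H\tilde v$. The first two terms are supported where $W\le1$. Their norms in $H^2(I;L^2)$ are at most $CM$, using $H^1(\Omega)\subset L^4(\Omega)$ for the second. The third has norm at most $CD$ in that space.

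### Step 2. Time derivatives

For $w\in H^2(Q)$ put
$$
e_w(t)=\int_\Omega\big(w_t^2+pa\nabla w\cdot\nabla w+s^2w^2\big)W^2\,dx,
$$
$$
N(w)=s^{1/2}\|\nabla_{x,t}w\|+s^{3/2}\|w\|+\max_te_w(t)^{1/2}.
$$

**Lemma 2.** *Let $y$ have the properties (6), and let $G=\mathcal Hy$. Then*
$$
N(y_{tt})\preceq\|G_{tt}\|+s^{1/2}\|G_t\|+s\|G\|.
$$

*Proof.* Let $w$ be any of $y_k=\partial_t^ky\in H^2(Q)$, $k=0,1,2$. Apply (H6) to $\mu w$. The commutator $[\mathcal H,\mu]$ has order one, so (3) and (6) give
$$
s^{1/2}\|\nabla_{x,t}w\|+s^{3/2}\|w\|\preceq\|\mathcal Hw\|. \tag{8}
$$
Differentiate $e_w$ and integrate by parts in $x$, using $w_t|_\Sigma=0$. Since $|\nabla_{x,t}W|\le CsW$,
$$
e_w'=2\int_\Omega w_t(\mathcal Hw)W^2\,dx+O(se_w).
$$
Thus $\max e_w\le\frac1{2T}\int_Ie_w+\int_I|e_w'|\le Cs\int_Ie_w+\|\mathcal Hw\|^2$. Together with (8), this gives
$$
N(y_k)\preceq E_k:=\|\mathcal Hy_k\|. \tag{9}
$$

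For $j=0,1$ we have $Ay_j=\partial_ty_{j+1}-\mathcal Hy_j$. So (5) and (9) give $\|\nabla^{\le2}y_j\|\preceq s^{-1/2}E_{j+1}+s^{1/2}E_j$. By the Leibniz rule,
$$
E_k\le\|\partial_t^kG\|+C\sum_{j<k}\|\nabla^{\le2}y_j\|\preceq\|\partial_t^kG\|+\sum_{j<k}\big(s^{-1/2}E_{j+1}+s^{1/2}E_j\big). \tag{10}
$$
Absorbing $s^{-1/2}E_k$ leaves
$$
E_0=\|G\|,\qquad E_1\preceq\|G_t\|+s^{1/2}E_0,\qquad E_2\preceq\|G_{tt}\|+s^{1/2}(E_0+E_1).
$$
Now use (9) with $k=2$. ∎

### Step 3. Recovering the coefficient

Put
$$
U=(sg,\nabla g),\qquad B=s\|U\|_0+\|(X\cdot\nabla)U\|_0.
$$
The function $U$ is Lipschitz, and it vanishes on $\partial\Omega$ by (H2) and (H3). Hence
$$
0=\int_\Omega\operatorname{div}(W_0^2|U|^2X)=\int_\Omega W_0^2\Big(\big(2s\lambda e^{\lambda d}X\cdot\nabla d+\operatorname{div}X\big)|U|^2+2U\cdot(X\cdot\nabla)U\Big).
$$
By (H5) and connectedness, $X\cdot\nabla d$ has constant sign. Therefore $s\|U\|_0\le C\|(X\cdot\nabla)U\|_0$ for large $s$.

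Let $S=\operatorname{div}(gX)$. Since $X\in W^{2,\infty}$, the identity $X\cdot\nabla g=S-g\operatorname{div}X$ and its gradient give
$$
|(X\cdot\nabla)U|\le s|S|+|\nabla S|+C|U|.
$$
Thus $B\le C(s\|S\|_0+\|\nabla S\|_0)$ for large $s$. By Step 1,
$$
S=z_{tt}(0)+\tilde v_{tt}(0)+fX\cdot\nabla\chi.
$$
The second term has $H^1$ norm at most $CD$. The third has $H^1$ norm at most $CM$ and is supported where $W_0\le1$. Consequently
$$
B\preceq N(z_{tt}). \tag{11}
$$

### Step 4. Absorption in case (a)

In case (a), $|\partial_t^k\operatorname{div}(gR)|\le C|U|$ for $k\le2$. By (11), Lemma 2, (7) and (4),
$$
B\preceq s\|U\|\le Cs^{3/4}\|U\|_0\le Cs^{-1/4}B.
$$
Therefore
$$
B\preceq0. \tag{12}
$$
This is the only step that uses the boundedness assumed in (a).

### Step 5. From (12) to the Hölder estimate

Put $\varepsilon=(e^{\lambda\delta}-e^{\lambda\delta_1})/2$. On $\Omega(\delta)$ we have $g=f$ and $W_0\ge e^{2\varepsilon s}$. So (12) gives
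$$
\|f\|_{H^1(\Omega(\delta))}\le C\big(e^{-\varepsilon s}M+e^{\gamma s}D\big)
$$
for all large $s$. After enlarging $C$, this holds for all $s\ge0$.

If $D\ge M$, take $s=0$. If $0<D<M$, take $e^{(\varepsilon+\gamma)s}=M/D$. If $D=0$, let $s\to\infty$. This proves (1) with $\theta=\varepsilon/(\varepsilon+\gamma)$, and completes case (a). ∎

## 3. Absorption at the stated regularity

It remains to prove (12) when we know only that $R\in H^2(I;H^1(\Omega))$. We first remove the lower-order terms from Lemma 2 by subtracting a secant line from $z$. We then estimate the one remaining product.

**Lemma 3.** $N(z_{tt})\preceq\|\partial_t^2\mathcal Hz\|$.

*Proof.* We use a weighted Poincaré inequality, familiar from [10, §3.1]:
$$
s^{1/2}\|G\|\le C\big(\|G_t\|+s^{1/4}\|G(0)\|_0\big),\qquad G\in H^1(I;L^2(\Omega)). \tag{13}
$$
To prove it, note that for $t>0$ we have $|G(t)-G(0)|^2\le t\int_0^t|G_t|^2$ and $stW^2\le-C\partial_t(W^2)$. Negative times are symmetric. Fubini's theorem gives $s\|G-G(0)\|^2\le C\|G_t\|^2$, and (4) bounds $\|G(0)\|$.

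Put $w=z_{tt}$, $N=N(w)$, $h=s^{-2/3}$, and
$$
\zeta=\frac{z(h)}h=\int_0^h\Big(1-\frac th\Big)w\,dt,\qquad y=z-t\zeta,\qquad G=\mathcal Hy=\mathcal Hz+tA(t)\zeta.
$$
Since $h^{-1}\le s$, the function $y$ has the properties (6). Also $y_{tt}=w$ and $y(0)=y(h)=0$, so
$$
G(0)=w(0),\qquad G(h)=w(h),\qquad G_t(0)=w_t(0)+A(0)\zeta. \tag{14}
$$
By (4), $W$ and $W_0$ are comparable for $0\le t\le h$. Hence $\|G(0)\|_0+\|G(h)\|_0\le CN/s$. With $J=N+\|G_{tt}\|$, Taylor's formula on $[0,h]$ gives
$$
\|G_t(0)\|_0\le C\big((sh)^{-1}N+h^{1/2}\|G_{tt}\|\big)\le Cs^{-1/3}J.
$$
Apply Lemma 2 to $y$, and then (13) to $G$ and $G_t$:
$$
N\preceq\|G_{tt}\|+s^{1/4}\|G_t(0)\|_0+s^{3/4}\|G(0)\|_0\le\|G_{tt}\|+Cs^{-1/12}J. \tag{15}
$$

Next, (14) gives $\|A(0)\zeta\|_0\le CJ$. The integral formula for $\zeta$ gives
$$
s\|\nabla\zeta\|_0+s^2\|\zeta\|_0\le Ch^{1/2}\big(s\|\nabla w\|+s^2\|w\|\big)\le Cs^{1/6}N.
$$
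So $\|\nabla^{\le2}\zeta\|_0\le Cs^{1/6}J$ by (5). By (4),
$$
\|G_{tt}\|\le\|\partial_t^2\mathcal Hz\|+C\|\nabla^{\le2}\zeta\|\le\|\partial_t^2\mathcal Hz\|+Cs^{-1/12}J.
$$
With (15), this gives $J\preceq\|\partial_t^2\mathcal Hz\|+s^{-1/12}J$. Absorb the last term. ∎

The next lemma uses the growth of the critical Sobolev constant in the plane, in the manner of Yudovich [11]. We take the Lebesgue exponent equal to the Carleman parameter.

**Lemma 4.** *For $s\ge4$ and every vector field $\Phi\in H^1(\Omega)$,*
$$
\|\operatorname{div}(g\Phi)\|_0\le C(B+\sqrt s)\|\Phi\|_{H^1(\Omega)}.
$$

*Proof.* Extend $\Phi$ boundedly to $H^1(\mathbb R^n)$ with support in a fixed ball. Put $V_j=X_jW_0U$ and $Z_j=X_j^2W_0g$. Extended by zero, these functions are Lipschitz on $\mathbb R^n$, and $|\nabla Z_j|\le C|V_j|$. Since $|X|$ is bounded below,
$$
W_0|\operatorname{div}(g\Phi)|\le C\sum_{j=1}^n\big(|V_j||\Phi|+|Z_j||\nabla\Phi|\big). \tag{16}
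$$
On a hyperplane $P=\{x_j=\tau\}$, the divergence theorem gives
$$
\int_P|V_j|^2=\int_{\Omega\cap\{x_j<\tau\}}\operatorname{div}(X_jW_0^2|U|^2X)\le C\|U\|_0B\le CB^2/s.
$$
If $n=1$, this bounds $W_0U$ pointwise and proves the lemma.

Let $n=2$ or $3$, and define $m$ by $1/m+1/s=1/2$. Functions on $P$ supported in a fixed ball satisfy
$$
\|\phi\|_{L^s(P)}\le C\sqrt s\,\|\nabla\phi\|_{L^2(P)},\qquad\|\phi\|_{L^\infty(P)}\le C\sqrt s\,\|\nabla\phi\|_{L^m(P)}. \tag{17}
$$
On a line this is immediate. On a plane, $|\phi|\le CK*|\nabla\phi|$, where $K$ is $|x|^{-1}$ restricted to a fixed ball. For $m'=2s/(s+2)$ we have $\|K\|_{L^{m'}}\le(Cs)^{1/2+1/s}\le C\sqrt s$. Young's convolution inequality then gives both bounds.

Since $\|f\|_{W^{1,\infty}}\le C$, we have $|V_j|\le Cse^{\gamma s}$, and so $\|V_j\|_{L^\infty}^{2/s}\le C$. Therefore
$$
\|V_j\|_{L^m(P)}\le\|V_j\|_{L^2(P)}^{1-2/s}\|V_j\|_{L^\infty}^{2/s}\le C(s^{-1/2}B+1).
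$$
Apply Hölder's inequality, and apply (17) to $\Phi$ and to $Z_j$. For almost every $\tau$, the $j$th summand in (16) then has $L^2(P)$ norm at most $C(B+\sqrt s)\|\nabla\Phi\|_{L^2(P)}$. Square and integrate in $\tau$. ∎

**Proof of (1) in general.** Combine (11), Lemma 3, (7), (4) and Lemma 4:
$$
B\preceq\|\operatorname{div}(gR_{tt})\|\le C(B+\sqrt s)\Big(\int_Ie^{-2c_0st^2}\|R_{tt}(t)\|_{H^1(\Omega)}^2\,dt\Big)^{1/2}.
$$
The integral tends to zero by dominated convergence, at a rate independent of $p$ and $u(p)$. Also $\sqrt s\preceq0$, because $M\ge\kappa_1|\Omega|^{1/2}$. Thus (12) holds, and Step 5 gives (1). ∎

## 4. Complements

### 4.1 Proof of part (b)

Hypothesis (H6) was used only to obtain (8). For Type II the functions concerned vanish near $\Sigma$, so nothing changes.

For Type I, [1] extends both Cauchy data with $Y_4$ norm at most $CD$. Such an extension would require control of $\partial_\nu v$ in $H^{5/2}(I;L^2(\Gamma))$, which is not part of $D$. We therefore mollify in time before extending.

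Let $w\in H^2(Q)$ vanish on $\Sigma$ and be supported in $\operatorname{supp}\mu$. Let $w^\tau$ be its mollification in $t$ at scale $\tau=e^{-\gamma s}$. The coefficients of $\mathcal H$ are Lipschitz in $t$, and $s\tau\le1$. Hence, for large $s$,
$$
\|w-w^\tau\|_{H^1(Q)}+\|\mathcal Hw^\tau-(\mathcal Hw)^\tau\|_{L^2(Q)}\le C\tau\|w\|_{H^2(Q)},\qquad\|(\mathcal Hw)^\tau\|\le C\|\mathcal Hw\|.
$$
At each time, extend the Cauchy data $(0,\partial_\nu w^\tau)$ into $H^2(\Omega)$ by a fixed bounded linear operator. Multiply by a fixed cutoff that is supported in $\{\psi>\delta_0\}$ and equals $1$ near $\operatorname{supp}\mu$. The result $\ell$ has the same Cauchy data as $w^\tau$, and
$$
\|\ell\|_{H^2(Q)}\le C\tau^{-2}\|\partial_\nu w\|_{L^2(I;H^{1/2}(\partial\Omega))}.
$$
The restricted form of (H6) applies to $w^\tau-\ell$. It gives
$$
s^{1/2}\|\nabla_{x,t}w\|+s^{3/2}\|w\|\le C\|\mathcal Hw\|+Cs^2\big(\|w\|_{H^2(Q)}+e^{3\gamma s}\|\partial_\nu w\|_{L^2(I;H^{1/2}(\partial\Omega))}\big).
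$$

In the definition of $\preceq$, replace $\gamma$ by $3\gamma$ and $M$ by $M'=M+\|v\|_{Y_4}$. Lemma 2 is applied only to $z$ and $z-t\zeta$, and both now have $Y_4$ norm $\preceq0$. So (8) holds for them and for their first two time derivatives. The rest of the proof is unchanged. Finally, $M'\le CM$ with $C$ as in (b), since $M\ge\kappa_1|\Omega|^{1/2}$. ∎

### 4.2 The constant must depend on the reference pair

**Proposition 5.** *There is a sequence of smooth configurations satisfying (H1)–(H6) in which only $q$, $F$ and the two solutions vary, and for which:*

- *$p\equiv1$, the bound $M$ is fixed, and $q$ is bounded in $W^{1,\infty}$;*
- *$D\to0$ for both types of data;*
- *$\|p-q\|_{H^1(\Omega(\delta))}$ stays bounded away from zero.*

*Proof.* Let $\Omega$ be the unit disc, $\Gamma=\partial\Omega$ and $\omega=\{1/2<|x|<1\}$. Take
$$
\mathcal H_p=\Box=\partial_t^2-\Delta,\qquad u_0=x_1,\qquad u_1=0,\qquad d=|x+(2,0)|^2,
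$$
with $T=5$, $\beta=\delta=1/2$ and $\delta_0=0$. Then $\Omega(\delta)=\Omega$ and $X\cdot\nabla d\ge2$. For large $\lambda$, (H6) is the classical Carleman estimate for $\Box$ [7, Lemma 1].

Choose nonzero $\chi_1,\chi_2,\chi_3\in C_c^\infty(\{|x|<1/2\})$ with $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$. For large $k$ put
$$
\phi=k^{-3}\chi_1\cos kx_2,\qquad f=k^{-1}\chi_3+\Delta\phi,\qquad q=1-f.
$$
Then $f\to0$ uniformly and $f$ is bounded in $W^{1,\infty}$. Since $\partial_2f=\chi_1\sin kx_2+O(1/k)$, the norm $\|f\|_{H^1}$ stays away from zero.

Solve $\Box V=\partial_1\phi$ and $\Box V_0=\partial_1\chi_3$ in $\mathbb R^2\times I$ with zero Cauchy data at $t=0$. Define
$$
\rho=[\Box,\chi_2]V,\qquad u(q)=x_1+k\rho,\qquad v=k^{-1}V_0+\Delta(\chi_2V),\qquad u(p)=u(q)+v.
$$
Near $\operatorname{supp}\rho$ we have $f=1/k$. Therefore
$$
\Box v=\partial_1f+\Delta\rho=\operatorname{div}(f\nabla u(q)).
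$$
So $\mathcal H_pu(p)=\mathcal H_qu(q)=:F$, and both solutions have initial data $(x_1,0)$.

The formula $\widehat V=|\xi|^{-2}(1-\cos t|\xi|)\,\widehat{\partial_1\phi}$ gives
$$
\|V\|_{H^j(Q)}\le C\|\partial_1\phi\|_{H^{j-2}(\mathbb R^2)}\le Ck^{j-5},\qquad j=4,5.
$$
Thus $u(p)$ and $u(q)$ are bounded in $H^3(Q)\subset Y_3$. On $\omega\times I$ we have $v=V_0/k$, with $V_0$ independent of $k$. Hence $D=O(1/k)$ for both types of data. ∎
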